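\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathscr F}
\newcommand{\soln}{\mathscr S}
\newcommand{\nodal}{\mathscr N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the global bifurcation\\ of rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassainia, Masmoudi and Wheeler proved that, for each $m\ge2$, a global curve of $m$-fold symmetric rotating vortex patches bifurcates from the disk. The patches have monotone analytic boundaries, and the minimum of the relative angular fluid velocity on the boundary tends to zero along the curve. We give a short proof of this theorem. The problem is written as one equation for a continuous function on the circle, defined on the whole of a Banach space. Monotonicity then follows from the sign of an explicit kernel, and analyticity of the boundary from rotation invariance. The only substantial result we quote is the abstract bifurcation theorem of Dancer and Buffoni--Toland, on which the original proof also rests.
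\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

The vorticity $\omega$ and stream function $\psi$ of a planar ideal fluid satisfy
\[
 \partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\]
We identify $\R^2$ with $\C$, so that $\nabla\psi=\psi_x+i\psi_y$. A bounded simply connected domain $D$ is a \emph{rotating vortex patch} with angular velocity $\Omega$ if the indicator function of $e^{i\Omega t}D$ is a weak solution, with the fluid at rest at infinity. The stream function $\Psi$ in the rotating frame then solves
\begin{equation}\label{eqn:Psi}
\begin{gathered}
 \Delta\Psi=1_D-2\Omega,\qquad \Psi\in C^1(\C),\qquad \Psi=0\text{ on }\partial D,\\
 \nabla\big(\Psi+\tfrac12\Omega|z|^2\big)\to0\text{ as }|z|\to\infty .
\end{gathered}
\end{equation}
Write $\T=\R/2\pi\mathbb Z$. We prove the following result, which is Theorem~1.1 of \cite{hmw}.

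\begin{theorem}\label{thm:main}
Let $m\ge2$. There is a curve of solutions $(D(s),\Omega(s))$ of \eqref{eqn:Psi}, $s\in[0,\infty)$, with
\[
 D(s)=\{re^{i\theta}:0\le r<R(\theta;s)\},
\]
where $R$ is positive, even and $2\pi/m$-periodic in $\theta$, and $\max R=1$. For every $k$, the map $s\mapsto(R,\Omega)\in C^k(\T)\times\R$ is continuous and has a real-analytic reparametrization near each point. Moreover:
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(Bifurcation from the disk)} $D(0)$ is the unit disk, $\Omega(0)=(m-1)/2m$, and $\partial_r\Psi\equiv1/2m$ on $\partial D(0)$.
\item {\rm(Vanishing angular fluid velocity)} $0<\min_{\partial D(s)}\partial_r\Psi\to0$ as $s\to\infty$.
\item {\rm(Monotonicity)} If $s>0$, then $R'<0$ on $(0,\pi/m)$ and $R''(0)<0<R''(\pi/m)$.
\item {\rm(Analyticity)} For every $s\ge0$, $R$ is a real-analytic function of $\theta$.
\end{enumerate}
\end{theorem}

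Problem \eqref{eqn:Psi} is invariant under dilations. In \cite{hmw} the scale is fixed, and continuity is measured, through the exterior conformal map. Appendix~\ref{sec:conformal} checks that Theorem~\ref{thm:main} also holds with those conventions. The separate results of \cite{hmw} on cat's eyes near the disk and on the regularity of general patches are not treated here.

\subsection{Historical discussion}

The frequencies $(m-1)/2m$ go back to Kelvin, and the solutions with $m=2$ are Kirchhoff's ellipses. Branches with $m\ge3$ were computed by Deem and Zabusky \cite{dz}. Near the disk they were constructed by Burbea \cite{burbea} and by Hmidi, Mateu and Verdera \cite{hmv}; see \cite{hmidi} for a recent account. Castro, C\'ordoba and G\'omez-Serrano \cite{ccg} worked with polar graphs and proved that these small solutions are analytic. Numerically, the branches end at patches with right-angled corners \cite{woz}. Huang, Tong and Zheng \cite{htz} have recently constructed patches with such corners for $m\ge12$. Their fixed-point argument does not produce a curve joining them to the disk.

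The only proof of Theorem~\ref{thm:main} that we know is the original one, whose scheme was adapted to vortex pairs in \cite{gh}. It applies analytic global bifurcation theory \cite{dancer,bt} to an equation for the conformal map in H\"older spaces. To set up that theory it uses a theorem on the analytic dependence of the Cauchy integral on the contour, and it solves Riemann--Hilbert problems. Monotonicity is obtained from expansions of $\Psi$ to three derivatives, the Hopf lemma and Serrin's edge-point lemma. Analyticity comes from the free-boundary theory of Kinderlehrer, Nirenberg and Spruck \cite{kns}. The final bounds use estimates of Koebe and Gaier and rigidity theorems of Fraenkel and Hmidi. We keep the abstract bifurcation theory and need none of the other tools.

Several ideas below are borrowed. The plan of excluding a closed loop by nodal properties, and then proving bounds in terms of the fluid velocity, is that of \cite{hmw}. Formula \eqref{eqn:contour} is the basic identity of contour dynamics \cite{zhr}. Y.~Huang \cite{huang} used the relation $R'=-\Psi_\theta/\Psi_r$ to gain regularity near the disk. Monotone polar graphs with $\max R=1$, and the resulting sign of $\Psi_\theta$, also appear in \cite{htz}. Our use of a positive kernel imitates the theory of Nekrasov's equation for water waves \cite{kn,bt}, and Proposition~\ref{prop:noloop} follows the argument for bifurcation in cones in \cite[Section~9.2]{bt}. Deducing regularity from a symmetry and the implicit function theorem is known as the parameter trick \cite{angenent}; compare also \cite{dancerG}. What we add is the formulation \eqref{eqn:main}, in which each of these steps is brief.

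\subsection{Outline of the proof}

We describe the boundary $z(\theta)=R(\theta)e^{i\theta}$ by its slope $v=-R'/R$. The vector $(1+iv)z$ is an outward normal, and we ask that $\nabla\Psi$ be a positive multiple of it. The logarithm $p$ of this multiple, suitably scaled, is a second unknown. With $\lambda=1/(1-2\Omega)$ the condition becomes
\begin{equation}\label{eqn:main}
 e^p(1+iv)=1+\lambda N(v),\qquad\text{where}\quad
 N(v)(\theta)=\frac{2\nabla\psi(z(\theta))}{z(\theta)}-1 .
\end{equation}
This equation makes sense for all continuous $p,v$ and all real $\lambda$. Hence there is no set of admissible solutions whose boundary the curve might approach.

In Section~\ref{sec:prelim} we show that $N$ is analytic and compact in the supremum norm. Sections~\ref{sec:local} and~\ref{sec:global} produce a curve of solutions that is either unbounded or a closed loop. Section~\ref{sec:nodal} proves analyticity and monotonicity, and excludes the loop. In Section~\ref{sec:uniform} we show that a positive lower bound on $\partial_r\Psi$ bounds $p$, $v$ and $\lambda$, which gives (b).

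\section{Formulation and preliminaries}\label{sec:prelim}

\subsection{Function spaces and nonlinear operator}

Fix $m\ge2$. Regard $Z=C(\T,\C)$ as a real Banach space with the supremum norm, and write its elements as $u=p+iv$ with $p,v$ real. Let
\[
 X=\{u\in Z: p\text{ is even, }v\text{ is odd, and both are $2\pi/m$-periodic}\}.
\]
To any $v\in C(\T,\R)$, with mean value $\langle v\rangle$, we associate
\begin{gather*}
 R(\theta)=\exp\Big(-\int_0^\theta(v-\langle v\rangle)\,dt\Big),\qquad
 z(\theta)=R(\theta)e^{i\theta},\\
 D=\{re^{i\theta}:0\le r<R(\theta)\},\qquad
 \psi(a)=\frac1{2\pi}\int_D\log|a-\zeta|\,dA(\zeta).
\end{gather*}
The Newtonian potential $\psi$ lies in $C^1(\C)$ and satisfies $\Delta\psi=1_D$ and $\nabla\psi\to0$ at infinity. Define $N(v)\in Z$ as in \eqref{eqn:main}, and set
\[
 E(u)=e^p(1+iv)-1,\qquad \F(u,\lambda)=E(u)-\lambda N(v).
\]
The map $E$ is analytic. Its derivative $\dot p+i\dot v\mapsto e^p(\dot p+i(v\dot p+\dot v))$ is invertible on $Z$, and also on $X$ when $u\in X$.

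If $u\in X$, then $R$ is even and $2\pi/m$-periodic, and $\psi$ has the symmetries of $D$. So $\F$ maps $X\times\R$ into $X$. For the unit disk $\nabla\psi(a)=a/2$ on $\overline D$, whence $N(0)=0$ and $\F(0,\lambda)=0$. The solution set is
\[
 \soln=\{(u,\lambda)\in X\times\R:\F(u,\lambda)=0\}.
\]

\begin{lemma}[Solutions are rotating patches]\label{lem:patch}
Let $(u,\lambda)\in\soln$ with $\lambda>0$, and put $\Omega=\frac12(1-1/\lambda)$. For a suitable constant $c$, the function $\Psi=\psi-\frac12\Omega|\cdot|^2-c$ solves \eqref{eqn:Psi}. On $\partial D$,
\begin{equation}\label{eqn:velocity}
 \Psi_r=\frac{e^pR}{2\lambda}>0,\qquad \frac{\psi_\theta}R=v\Psi_r,\qquad
 \partial_n\Psi=|\nabla\Psi|\ge\Psi_r .
\end{equation}
\end{lemma}
\begin{proof}
At $z=z(\theta)$, equation \eqref{eqn:main} gives
\[
 \nabla\Psi=\frac z2\big(N(v)+1-2\Omega\big)=\frac{e^p}{2\lambda}(1+iv)z .
\]
Since $\langle v\rangle=0$, we have $(1+iv)z=-iz'$, which is an outward normal. Thus $\Psi$ is constant on $\partial D$. Comparing with $\nabla\Psi=e^{i\theta}(\Psi_r+i\psi_\theta/R)$ gives \eqref{eqn:velocity}.
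\end{proof}

\subsection{Properties of the boundary velocity}

For $\theta\in\T$ and $|t|\le\pi$, let
\[
 q(\theta,t)=\frac{z(\theta+t)}{z(\theta)}
 =\exp\Big(it-\int_\theta^{\theta+t}(v-\langle v\rangle)\Big).
\]
Then $|q-1|=\big||q|-e^{-it}\big|\ge|\sin t|$, so $\log|q-1|$ is integrable in $t$.

\begin{lemma}[Contour formulas]\label{lem:contour}
For every $v\in C(\T,\R)$,
\begin{equation}\label{eqn:contour}
 N(v)(\theta)+1=\frac i\pi\int_{-\pi}^{\pi}\log|q-1|\,q_t\,dt .
\end{equation}
In particular, $N$ commutes with translations in $\theta$. If $\langle v\rangle=0$, then
\begin{equation}\label{eqn:imag}
 \Im N(v)(\theta)=-\frac1\pi\int_{-\pi}^{\pi}\log|q-1|\,|q|^2\,v(\theta+t)\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Apply the divergence theorem to $\frac12\log(|z-\zeta|^2+\varepsilon)$ and let $\varepsilon\to0$. For $z=z(\theta)$ this gives
\[
 \nabla\psi(z)=\frac i{2\pi}\oint_{\partial D}\log|z-\zeta|\,d\zeta .
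\]
Substituting $\zeta=zq$ and using $\oint d\zeta=0$, we get \eqref{eqn:contour}.

Next let $\rho=|q-1|^2$, so that $2\Re q_t=\partial_t|q|^2-\rho_t$. The function $\log|q-1|\,\rho_t$ has the continuous periodic primitive $\frac12(\rho\log\rho-\rho)$, so its integral vanishes. Since $\partial_t|q|^2=-2|q|^2v(\theta+t)$, the imaginary part of \eqref{eqn:contour} is \eqref{eqn:imag}.
\end{proof}

\begin{lemma}[Analyticity and compactness]\label{lem:N}
The map $N\colon C(\T,\R)\to Z$ is real-analytic and sends bounded sets to relatively compact sets. Each derivative $N'(v)$ is a compact operator.
\end{lemma}
\begin{proof}
The maps $v\mapsto q$ and $v\mapsto q_t=(i-v(\theta+t)+\langle v\rangle)q$ are analytic with values in the Banach algebra $C(\T\times[-\pi,\pi],\C)$. So is
\[
 v\mapsto Q:=\frac{q-1}t=\int_0^1q_t(\theta,\sigma t)\,d\sigma ,
\]
which is a bounded linear image of $q_t$. The function $Q$ has no zeros: $q\ne1$ for $0<|t|\le\pi$, and $\Im Q=1$ at $t=0$. Hence $\log|Q|=\frac12\log(Q\overline Q)$ is analytic in $v$ as well. Writing $\log|q-1|=\log|t|+\log|Q|$ in \eqref{eqn:contour}, and noting that $\log|t|$ is integrable, we see that $N$ is analytic.

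Now let $v$ range over a bounded set. The functions $z$ are uniformly Lipschitz and bounded away from $0$, and the domains $D$ lie in a fixed disk $B$ of radius $r_0$ about the origin. For $a,b\in\overline B$,
\begin{equation}\label{eqn:grad}
\begin{aligned}
 |\nabla\psi(a)|&\le\frac1{2\pi}\int_B\frac{dA(\zeta)}{|a-\zeta|}\le2r_0,\\
 |\nabla\psi(a)-\nabla\psi(b)|&\le\frac1{2\pi}\int_B\Big|\frac1{a-\zeta}-\frac1{b-\zeta}\Big|\,dA(\zeta).
\end{aligned}
\end{equation}
The last integral does not involve $D$. It tends to zero uniformly as $|a-b|\to0$, because translation is continuous in $L^1_{\rm loc}$. So the functions $N(v)$ are bounded and equicontinuous, and the Arzel\`a--Ascoli theorem applies.

Finally, on the unit ball $N'(v)$ is the uniform limit of the compact maps $h\mapsto(N(v+\varepsilon h)-N(v))/\varepsilon$, so it is compact.
\end{proof}

\section{Local bifurcation}\label{sec:local}

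From here on, except in Lemma~\ref{lem:reg}, we regard $\F$ as a map $X\times\R\to X$.

\begin{lemma}[Linearization at the disk]\label{lem:linear}
The operator $\F_u(0,\lambda)$ has a nontrivial kernel exactly when $\lambda=nm$ for an integer $n\ge1$. The kernel is then spanned by a function $\xi_n$ with $\Im\xi_n=\sin nm\theta$. Moreover, $\F_{u\lambda}(0,m)\xi_1\notin\ran\F_u(0,m)$.
\end{lemma}
\begin{proof}
We have $\F_u(0,\lambda)u=u-\lambda N'(0)v$. Replace $v$ by $\varepsilon v$ in \eqref{eqn:imag}, divide by $\varepsilon$, and use dominated convergence. This gives
\[
 \Im N'(0)v=Mv,\qquad Mv(\theta):=-\frac1\pi\int_{-\pi}^{\pi}\log|e^{it}-1|\,v(\theta+t)\,dt .
\]
Since $-\log|e^{it}-1|=\sum_{k\ge1}k^{-1}\cos kt$, the operator $M$ divides the $k$th sine coefficient by $k$. A kernel element $u=\lambda N'(0)v$ is determined by $v$, and the condition on $v$ is $v=\lambda Mv$. As $v$ contains only the modes $\sin nm\theta$, the first two claims follow.

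The imaginary part $v-mMv$ of any element of $\ran\F_u(0,m)$ is orthogonal to $\sin m\theta$. On the other hand, $\Im\F_{u\lambda}(0,m)\xi_1=-\frac1m\sin m\theta$.
\end{proof}

\section{Global bifurcation}\label{sec:global}

\begin{lemma}[Fredholm index and compactness]\label{lem:fredholm}
The operator $\F_u(u,\lambda)$ is always Fredholm of index zero. Closed bounded subsets of $\soln$ are compact.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:N}, $\F_u$ is a compact perturbation of the invertible operator $E'(u)$. Given a bounded sequence $(u_n,\lambda_n)$ in $\soln$, pass to a subsequence along which $\lambda_n$ and $g_n=1+\lambda_nN(v_n)$ converge. The functions $\Re g_n=e^{p_n}$ are bounded away from zero. Hence $p_n=\log\Re g_n$ and $v_n=\Im g_n/\Re g_n$ converge uniformly.
\end{proof}

We use the following theorem of Dancer \cite{dancer}, in the form given by Buffoni and Toland \cite[Theorems~8.3.1 and~9.1.1]{bt}.

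\begin{theorem}[Analytic global bifurcation]\label{thm:bt}
Let $\mathcal X$ be a real Banach space and let $\mathcal F\colon\mathcal X\times\R\to\mathcal X$ be real-analytic, with $\mathcal F(0,\lambda)=0$ for all $\lambda$. Assume that $\mathcal F_u$ is Fredholm of index zero at every zero of $\mathcal F$, and that closed bounded sets of zeros are compact. Assume also that, for some $\lambda_0\in\R$ and $\xi\ne0$,
\[
 \ker\mathcal F_u(0,\lambda_0)=\R\xi,\qquad
 \mathcal F_{u\lambda}(0,\lambda_0)\xi\notin\ran\mathcal F_u(0,\lambda_0).
\]
Then there is a continuous curve of zeros $\gamma(s)=(u(s),\lambda(s))$, $-\varepsilon<s<\infty$, with these properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{bt:local} $\gamma$ is analytic on $(-\varepsilon,\varepsilon)$, $\gamma(0)=(0,\lambda_0)$, and $\partial_su(0)=\xi$. Given $\varepsilon'\in(0,\varepsilon)$, every zero with $u\ne0$ that is close enough to $(0,\lambda_0)$ equals $\gamma(\sigma)$ for some $0<|\sigma|<\varepsilon'$.
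\item\label{bt:analytic} Near each $s>0$, $\gamma$ is analytic after a continuous injective change of parameter.
\item\label{bt:alt} Either $\|\gamma(s)\|\to\infty$ as $s\to\infty$, or $\gamma$ is periodic on $[0,\infty)$ with least period $T>0$.
\item\label{bt:repeat} There is a set $\Sigma\subset[0,\infty)$ without accumulation points such that, if $\gamma(s_1)=\gamma(s_2)$ for distinct $s_1,s_2\ge0$ with $s_1\notin\Sigma$, then $\gamma$ is periodic and $s_1-s_2\in T\mathbb Z$.
\end{enumerate}
\end{theorem}

In \cite{bt} it is also assumed that $\lambda(s)$ is not constant on $(-\varepsilon,\varepsilon)$, and $\Sigma$ is the set where $\mathcal F_u$ has a kernel. The version above follows from theirs. Indeed, if $\lambda(s)$ is constant there, take $\ell\in\mathcal X^*$ with $\ell(\xi)=1$ and use $\mu=\lambda+\ell(u)$ as the parameter. This linear change of variables alters $\mathcal F_u$ by an operator of rank at most one, which vanishes when $u=0$. So it preserves the hypotheses and the conclusions, and $\mu'(0)=1$.

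By Lemmas~\ref{lem:N}, \ref{lem:linear} and~\ref{lem:fredholm}, Theorem~\ref{thm:bt} applies to $\F$ with $\lambda_0=m$ and $\xi=\xi_1$. From now on $\gamma$ denotes the resulting curve in $\soln$.

\section{Regularity and nodal properties}\label{sec:nodal}

\subsection{Analyticity of the patch boundary}

Near a given solution, every solution is an analytic function of finitely many Fourier coefficients of $E(u)$. Rotating the patch multiplies these coefficients by exponentials, which are analytic in the angle of rotation. This is the content of the next proof.

\begin{lemma}[Regularity]\label{lem:reg}
If $(u,\lambda)\in\soln$, then $u$ is a real-analytic function of $\theta$. For each $k$, the $Z\times\R$ and $C^k\times\R$ topologies agree on $\soln$, and a curve in $\soln$ that is analytic in $Z\times\R$ is analytic in $C^k\times\R$.
\end{lemma}
\begin{proof}
We work in $Z$, where $\F$ commutes with the translations $T_\tau u=u(\cdot+\tau)$. Fix $(u_0,\lambda_0)\in\soln$. The Fej\'er means $P_n$ have norm one and converge strongly to the identity. Since $N'(v_0)$ is compact, $\|(I-P_n)N'(v_0)\|\to0$. So for some $P=P_n$ the map
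\[
 H(u,\lambda)=E(u)-\lambda(I-P)N(v)
\]
has invertible derivative $H_u(u_0,\lambda_0)$. By the analytic inverse function theorem, there is an analytic map $\Theta$ with $u=\Theta(H(u,\lambda),\lambda)$ for all $(u,\lambda)$ near $(u_0,\lambda_0)$.

At a zero of $\F$ we have $H(u,\lambda)=PE(u)$. Let $(u,\lambda)\in\soln$ be near $(u_0,\lambda_0)$ and let $\tau$ be small. Then $(T_\tau u,\lambda)$ is also a zero near $(u_0,\lambda_0)$, because $\|T_\tau u-u_0\|\le\|u-u_0\|+\|T_\tau u_0-u_0\|$. Therefore
\[
 T_\tau u=\Theta\big(T_\tau PE(u),\lambda\big)=:\Gamma(\tau,u,\lambda).
\]
The operator $T_\tau P$ is a trigonometric polynomial in $\tau$, so $\Gamma$ is an analytic $Z$-valued map near $(0,u_0,\lambda_0)$. Evaluating at $\theta$ shows that $u(\theta+\tau)$ is analytic in $\tau$. Moreover, the derivative $u^{(j)}=\partial_\tau^j\Gamma(0,u,\lambda)$ is the restriction to $\soln$ of an analytic function of $(u,\lambda)\in Z\times\R$. This gives the remaining claims.
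\end{proof}

\subsection{Monotonicity along the global curve}

Let $V$ be the set of odd, $2\pi/m$-periodic $C^1$ functions $v$ such that
\begin{equation}\label{eqn:nodal}
 v>0\text{ on }(0,\pi/m),\qquad v'(0)>0>v'(\pi/m).
\end{equation}
Among the odd, $2\pi/m$-periodic functions, all of which vanish at $0$ and $\pi/m$, the set $V$ is open in the $C^1$ norm. By Lemma~\ref{lem:reg}, the nodal set
\[
 \nodal=\{(u,\lambda)\in\soln:v\in V,\ \lambda>0\}
\]
is therefore open in $\soln$.

\begin{lemma}[Positivity]\label{lem:positive}
If $(u,\lambda)\in\soln$, $u\ne0$, and $v\ge0$ on $[0,\pi/m]$, then $(u,\lambda)\in\nodal$.
\end{lemma}
\begin{proof}
We have $v\not\equiv0$, since otherwise \eqref{eqn:main} gives $p\equiv0$ too. Also $R\le R(0)=1$. In \eqref{eqn:imag} we may replace $\log|q-1|$ by $\log|z(\theta+t)-z(\theta)|$, because $R^2v$ has mean zero. Using the symmetries of $z$ and $v$, and the identity $\prod_{j=1}^m|a-e^{2\pi ij/m}b|=|a^m-b^m|$, we fold the integral to get
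\[
 \Im N(v)(\theta)=\frac1{\pi R(\theta)^2}\int_0^{\pi/m}
 \log\left|\frac{z(\theta)^m-\overline{z(t)^m}}{z(\theta)^m-z(t)^m}\right|R(t)^2v(t)\,dt .
\]
For $\theta,t\in(0,\pi/m)$, the points $a=z(\theta)^m$ and $b=z(t)^m$ lie in the upper half of the closed unit disk. So for $\theta\ne t$,
\[
 \log\frac{|a-\overline b|}{|a-b|}
 =-\frac12\log\Big(1-\frac{4\Im a\,\Im b}{|a-\overline b|^2}\Big)
 \ge\frac{2\Im a\,\Im b}{|a-\overline b|^2}\ge\frac12\Im a\,\Im b .
\]
As $\Im a=R(\theta)^m\sin m\theta$, it follows that $\Im N(v)\ge c\sin m\theta$ on $(0,\pi/m)$ for some $c>0$. The imaginary part of \eqref{eqn:main} reads $e^pv=\lambda\Im N(v)$. It forces first $\lambda>0$, and then $v\ge c'\sin m\theta$ on $(0,\pi/m)$ with $c'>0$. This implies \eqref{eqn:nodal}.
\end{proof}

\begin{proposition}[No loop]\label{prop:noloop}
We have $\gamma(s)\in\nodal$ for all $s>0$, and $\|\gamma(s)\|\to\infty$ as $s\to\infty$.
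\end{proposition}
\begin{proof}
By Theorem~\ref{thm:bt}\ref{bt:local} and Lemma~\ref{lem:reg}, $v(s)/s\to\sin m\theta\in V$ in $C^1$ as $s\to0$. So for small $|s|$ we have $\gamma(s)\in\nodal$ exactly when $s>0$.

Suppose that there is a first $s_*>0$ with $\gamma(s_*)\notin\nodal$; since $\nodal$ is open, this is the only way the first claim can fail. By continuity $v(s_*)\ge0$ on $[0,\pi/m]$, so Lemma~\ref{lem:positive} gives $\gamma(s_*)=(0,\lambda_*)$ for some $\lambda_*$.

Choose $s_n\uparrow s_*$ with $s_n\notin\Sigma$, and let $\eta_n=u(s_n)/\|u(s_n)\|$. The equation gives
\[
 \eta_n=\lambda_*N'(0)\Im\eta_n+o(1).
\]
Since $N'(0)$ is compact, a subsequence of $\eta_n$ converges to a nonzero $\eta\in\ker\F_u(0,\lambda_*)$ with $\Im\eta\ge0$ on $[0,\pi/m]$. For $n\ge2$ the function $\sin nm\theta$ changes sign on this interval, so $\lambda_*=m$ by Lemma~\ref{lem:linear}.

By \ref{bt:local}, for large $n$ we then have $\gamma(s_n)=\gamma(\sigma_n)$ with $\sigma_n\to0$. Here $\sigma_n>0$, because $\gamma(s_n)\in\nodal$. By \ref{bt:repeat}, the numbers $s_n-\sigma_n$ lie in the discrete set $T\mathbb Z$. But they converge to $s_*$ and are strictly less than $s_*$, which is a contradiction.

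Thus $\gamma(s)\in\nodal$ for all $s>0$. In particular $\gamma$ never returns to $\gamma(0)$, and \ref{bt:alt} gives the second claim.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

\subsection{Control by the angular fluid velocity}

\begin{lemma}[Uniform bound]\label{lem:bound}
For each $\delta>0$, the set of $(u,\lambda)\in\nodal$ with $\min_{\partial D}\Psi_r\ge\delta$ is bounded in $X\times\R$.
\end{lemma}
\begin{proof}
For such a solution $R\le1$. Since $\Delta\Psi=1/\lambda$ in $D$, the divergence theorem and \eqref{eqn:velocity} give
\[
 \frac{|D|}\lambda=\int_{\partial D}\partial_n\Psi
 \ge\delta\int_\T R\,d\theta\ge\delta\int_\T R^2\,d\theta=2\delta|D| .
\]
Hence $0<\lambda\le1/(2\delta)$.

Next, \eqref{eqn:velocity} and \eqref{eqn:grad} with $r_0=1$ give $|v|\le|\nabla\psi|/\Psi_r\le2/\delta$. By Lemma~\ref{lem:N}, $\|N(v)\|\le C$ for a constant $C$ depending only on $\delta$.

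Finally, the real part of \eqref{eqn:main} gives $|e^p-1|\le C\lambda$, while \eqref{eqn:velocity} gives $e^p\ge2\delta\lambda$. Therefore
\[
 e^p\le1+\frac C{2\delta},\qquad 1\le e^p+C\lambda\le\Big(1+\frac C{2\delta}\Big)e^p ,
\]
and so $|p|\le\log(1+C/(2\delta))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Proposition~\ref{prop:noloop}, $\lambda(s)>0$ for all $s\ge0$. Lemma~\ref{lem:patch} therefore turns $\gamma(s)$ into a solution $(D(s),\Omega(s))$ of \eqref{eqn:Psi}. Its radius $R=\exp(-\int_0^\theta v)$ is even and $2\pi/m$-periodic, with $\max R=R(0)=1$. Lemma~\ref{lem:reg} and Theorem~\ref{thm:bt}\ref{bt:local}--\ref{bt:analytic} give continuity and local analytic reparametrizations in every $C^k$. Lemma~\ref{lem:reg} also gives (d).

At $s=0$ we have $u=0$ and $\lambda=m$, so (a) follows from Lemma~\ref{lem:patch}. For $s>0$ we have $R'=-vR$, and $R''=-v'R$ at $\theta=0$ and $\theta=\pi/m$. Thus (c) is \eqref{eqn:nodal}, which holds by Proposition~\ref{prop:noloop}.

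For (b), positivity is part of \eqref{eqn:velocity}. Let $\delta>0$. Since $\|\gamma(s)\|\to\infty$, Lemma~\ref{lem:bound} shows that $\min_{\partial D(s)}\Psi_r<\delta$ for all large $s$.
\end{proof}

\appendix
\section{The conformal normalization}\label{sec:conformal}

This appendix translates Theorem~\ref{thm:main} into the conventions of \cite{hmw}; it is not used above. Let $\Phi$ map $\{|w|>1\}$ conformally onto $\C\setminus\overline{D(s)}$, with $\Phi(w)/w\to\kappa>0$ at infinity. Those conventions call for the patch $\kappa^{-1}D(s)$, and for continuity of $\kappa^{-1}\Phi(e^{it})$ in $C^{3+\alpha}$.

The number $\kappa$ is the logarithmic capacity of $\overline{D(s)}$. This set contains $[0,1]$ and lies in the closed unit disk, so $\frac14\le\kappa\le1$. The dilation leaves $\Omega$ unchanged and multiplies $R$ and $\Psi_r$ by $\kappa^{-1}$, so (a)--(d) persist.

For continuity, write $g=\log|\Phi^{-1}|=\log|\cdot|-h$. Here $h$ is the bounded harmonic function outside $D$ that equals $\log R$ on $\partial D$, and $\log\kappa=h(\infty)$. Inversion in the unit circle turns this into a Dirichlet problem on $\{r<1/R(\theta)\}$. Pull that problem back to the unit disk by the diffeomorphism $re^{i\theta}\mapsto rR(\theta)^{-\chi(r)}e^{i\theta}$, where $\chi$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Schauder estimates then show that $\kappa$ and $\partial_ng(z(\cdot))\in C^k(\T)$ depend continuously on $s$, for every $k$. By symmetry and the Cauchy--Riemann equations,
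\[
 \Phi(e^{it(\theta)})=z(\theta),\qquad t(\theta)=\int_0^\theta\partial_ng(z)\,|z'|\,d\theta ,
\]
and $t'>0$ by the Hopf lemma. Hence the inverse of $t$, and with it $\kappa^{-1}\Phi(e^{it})$, depends continuously on $s$ in every $C^k$.

\end{document}
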